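\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,titlesec,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\p}[1]{\subsection{#1}}
\titleformat{\subsection}[runin]{\small\bfseries}{\thesubsection.}{0.5em}{}
\titleformat{\section}[block]{\normalsize\bfseries}{\thesection.}{0.5em}{}

\title{Triangulations of sphere bundles over a bounded subdivision of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Only finitely many circle bundles can be triangulated over a given finite simplicial complex. We show that higher spheres behave in the opposite way. After a number of barycentric subdivisions depending only on its dimension, a finite complex carries triangulations of all PL $S^n$-bundles for all $n\ge4$. The same holds for any bundle of closed PL manifolds once its fiber is multiplied by a circle. For $n\ge 2$, no nonzero rational characteristic class of linear $S^n$-bundles has a bounded local combinatorial formula in positive degree. Some subdivision is necessary: the quaternionic and octonionic Hopf bundles cannot be triangulated over the boundary of a simplex.
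\end{abstract}

\section{Introduction}

\p{}
Let $B$ be a finite simplicial complex and $E\to|B|$ a PL fiber bundle with compact fiber. A \emph{classical triangulation of $E$ over $B$} is a map of simplicial complexes $P\to B$ whose realization is isomorphic to $E\to |B|$. Every bundle has such a triangulation over some subdivision of $B$, which depends on the bundle.

For oriented circle bundles this dependence cannot be removed. Mn\"ev \cite{Mn19} proved that such a bundle has a semi-simplicial triangulation over $B$ exactly when its Chern class is represented by a cocycle with values $0$ and $1$. In particular, a surface carrying Chern number $c$ needs at least $2|c|$ triangles. We study the same problem for other fibers: \emph{how far must one subdivide $B$ in order to triangulate a given bundle?} For spheres of dimension at least four, the number of subdivisions needed has a bound independent of the bundle.

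\begin{theorem}\label{main}
For every $d$ there is a number $k(d)$ with the following property. If $B$ is a finite simplicial complex of dimension $d$ and $n\ge4$, then every PL $S^n$-bundle over $|B|$ has a classical triangulation over the iterated barycentric subdivision $\sd^{k(d)}B$.
\end{theorem}

Thus one triangulation of a compact polyhedron serves the sphere bundles of all vector bundles of rank at least five. For instance, all $S^7$-bundles over $S^8$ are triangulated over the same finite complex, whatever their Euler and Pontryagin numbers. The bundles need not be linear or orientable. The method also applies to small spheres and to other fibers.

\begin{theorem}\label{walls}
Let $\dim B=d$. The following bundles over $|B|$ have classical triangulations over $\sd^{k(d)}B$:
\begin{itemize}
\item[(a)] PL $S^n$-bundles admitting a section, for any $n\ge1$;
\item[(b)] sphere bundles of sums $\xi_1\oplus\xi_2$ of two vector bundles of positive rank;
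\item[(c)] bundles $E\times S^1\to|B|$, where $E\to|B|$ is any PL bundle whose fiber is a closed manifold.
\end{itemize}
\end{theorem}

A \emph{local formula} for a characteristic class of degree $d$ assigns a number to each triangulated oriented bundle over a $d$-simplex, so that the resulting cochains represent the class. For the Chern class of circle bundles there is such a formula with values in $[-\frac12,\frac12]$ \cite{MS}. No higher sphere has an analogue of this bound.

\begin{cor}\label{unb}
Let $n\ge2$, $d>0$ and $0\ne\alpha\in H^d(BSO(n+1);\mathbb Q)$. There is a triangulated closed oriented $d$-manifold $B$ such that $\langle\alpha,[B]\rangle$ is unbounded on the linear $S^n$-bundles classically triangulated over $B$. Hence every local formula for $\alpha$ takes arbitrarily large values.
\end{cor}

In general one cannot take $k(d)=0$.

\begin{theorem}\label{rigid}
If $2\le n<d$, then every classical triangulation of an $S^n$-bundle over $\partial\Delta^{d+1}$ has a simplicial section. In particular, the Hopf bundles $S^7\to S^4$ and $S^{15}\to S^8$ have no classical triangulations over $\partial\Delta^5$ and $\partial\Delta^9$.
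\end{theorem}

\p{}
The earlier results over a fixed base known to us concern circle fibers. Madahar and Sarkaria \cite{MaS} triangulated the Hopf bundle $S^3\to S^2$ over $\partial\Delta^3$, so Theorem \ref{rigid} fails for $n=1$. Mn\"ev \cite{Mn18} showed that no larger Chern number occurs classically over this base. Panina and Turevskii \cite{PT} determined the possible Chern numbers over an infinite family of triangulated $2$-spheres. For higher fibers there are combinatorial models of the classifying spaces \cite{Mn07}, in which the base may be subdivided without limit, and local formulas for the Euler class \cite{Mn21,Pan}. Fomin \cite{Fom} realizes every possible Hopf invariant by a simplicial map to the boundary of a simplex. By Theorem \ref{rigid}, this freedom is lost if the map has to be a sphere bundle.

The bound for circles resembles the Milnor--Wood inequality for flat bundles. That inequality is also known to fail for various larger fibers \cite{Cal,Mann,MN,FMN}. Those results concern bounded cohomology of discrete transformation groups, and we do not use them.

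\p{}
The proof makes a part of the fiber constant and fills in the rest at a bounded cost.

Section \ref{tri} contains conventions and a lemma on concordance of triangulations.

Section \ref{per} contains the periodization trick. It turns a large null-homotopy in a simplicial monoid into one of bounded size.

In Section \ref{cyl} we apply the trick to triangulated cylinders $W\times I$, which form a monoid under stacking.

In Section \ref{scaf} we introduce scaffolds. These are compatible partial trivializations of a bundle over the dual cones of the base. A bundle is triangulated over $\sd^{k(d)}B$ as soon as it has a scaffold whose complement in each fiber is a product with an interval.

In Section \ref{graph} we build such scaffolds for sphere bundles out of complete graphs. They exist over a fine subdivision by general position, and a Kan extension property brings them back to $B$. Only this section needs $n\ge4$.

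Theorems \ref{main} and \ref{walls} and Corollary \ref{unb} are deduced in Section \ref{proofs}. Theorem \ref{rigid} is proved in Section \ref{simplex}, independently of the rest.

\section{Triangulations over a complex.}\label{tri}

\p{Conventions.}
Manifolds, embeddings and bundles are PL. We use collars, regular neighborhoods and general position as in \cite{RS}. An \emph{ordered complex} is a finite simplicial complex with compatible linear orders on its simplices, regarded as a simplicial set. A finite simplicial set is \emph{non-singular} if every non-degenerate simplex has distinct vertices.

Let $K$ be an ordered complex and $E\to|K|$ a PL map of compact polyhedra. A \emph{triangulation of $E$ over $K$} consists of a non-singular simplicial set $P$, a map $P\to K$, and a homeomorphism $|P|\to E$ over $|K|$ which is PL on each simplex. Isomorphic triangulations are identified. If $K$ is a point, we speak of a triangulation of $E$.

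Products and simplicial subsets of non-singular sets are non-singular, and realization preserves fiber products. So triangulations pull back along maps of ordered complexes. They can also be glued along common subcomplexes. If the barycenters of $P$ are chosen over those of $K$, then $\sd P\to\sd K$ is a classical triangulation. Thus it suffices to construct triangulations in this weaker sense.

\p{Two standard facts.}
The first is isotopy extension with parameters \cite{Hud,KL}.
\begin{itemize}
\item[(IE)] Let $E\to X$ be a bundle of closed $n$-manifolds over a compact contractible polyhedron. Let $N$ be an $n$-manifold without boundary, $Z\subset N$ a compact set, and $e\colon X\times N\to E$ a fiberwise embedding. Then $E$ has a trivialization in which $e(x,\cdot)|_Z$ is independent of $x$.
\end{itemize}
The second is simplicial approximation \cite{Kan}. Write $\lambda\colon\sd^rK\to K$ for the iterated last vertex map. It is natural in $K$ and homotopic to the identity.
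\begin{itemize}
\item[(SA)] Let $K=\sd^m\partial\Delta^j$ and let $f\colon K\to Y$ be a map of simplicial sets with null-homotopic realization. Then $f\lambda$ extends over $\sd^{m+r}\Delta^j$ for some $r$.
\end{itemize}
By attaching the simplicial mapping cylinder of $\lambda$, we see that $f$ itself extends over a contractible ordered complex of dimension $j$ containing $K$.

\p{Concordance.}
The next lemma changes a triangulation while keeping part of the fiber constant.

\begin{lemma}\label{conc}
Let $F=|J|\cup V$ be a union of two compact polyhedra, where $J$ is a triangulation having $|J|\cap V$ as a subcomplex. Let $Z\subset J$ be a subcomplex disjoint from $V$. Let $P_0,P_2$ be triangulations of $|K|\times F$ over $K$ which contain $K\times J$.

Then there are an ordered complex $L$ triangulating $|K|\times[0,2]$, equal to $K$ at both ends, and a triangulation of $|L|\times F$ over $L$ which contains $L\times Z$ and equals $P_0,P_2$ over the ends. If $K$ is a point, $L$ is the path
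\begin{equation}\label{path}
\bullet\to\bullet\leftarrow\bullet\to\bullet\leftarrow\bullet\,.
\end{equation}
\end{lemma}

\begin{proof}
Both $P_i$ restrict to triangulations $P_i^V$ of $|K|\times V$. Choose a simplicial map $P'\to K'$ which is a common linear subdivision of $P_0^V\to K$ and $P_2^V\to K$. Divide $|K|\times[0,2]$ into the cells
\[
\sigma\times0,\quad\sigma\times[0,1],\quad\sigma'\times1,\quad\sigma\times[1,2],\quad\sigma\times2
\qquad(\sigma\in K,\ \sigma'\in K').
\]
Divide $|K|\times V\times[0,2]$ in the same way, using $P_0^V$, $P'$ and $P_2^V$. Divide the rest of the total space into products of base cells with simplices of $J$ not lying in $V$. Every cell is convex in its own linear structure and maps linearly onto a base cell. Its boundary is a union of linearly embedded cells of smaller dimension.

Keep $K$ at the two ends of the base. In order of increasing dimension, triangulate every other base cell as a cone from an interior point, which comes last in the vertex order. This defines $L$.

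In the total space keep $P_0$, $P_2$ and $L\times Z$. Together they triangulate a union of cells linearly. Triangulate every other cell as a cone from an interior point lying over the apex of its image, again putting this point last. The image is a cone in $L$ with that apex, so the projection remains simplicial and order preserving.
\end{proof}

Taking $K$ to be a point and $J$ empty, we see that any two triangulations of a compact polyhedron $W$ are the ends of a triangulation of $W\times I$. By using a collar, it follows that any triangulation of the boundary of a compact manifold extends over the manifold.

\section{Periodization trick.}\label{per}

A map from a finite complex to an infinite product of simplicial sets need not be null-homotopic when all its coordinates are. The null-homotopies may require larger and larger subdivisions. For monoids this difficulty is confined to dimension zero. The proof multiplies together all translates of a null-homotopy. It is related in spirit to Mather's infinite repetition \cite{Mat} and to the displacement argument of \cite{BIP}.

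\begin{lemma}\label{period}
Let $M_i$ be simplicial monoids whose product $M=\prod_iM_i$ is connected. Let $K=\sd^m\partial\Delta^{k+1}$ and $f=(f_i)\colon K\to M$. If every $f_i$ is null-homotopic, then so is $f$.
\end{lemma}

\begin{proof}
For $k=0$ there is nothing to prove, so let $k\ge1$. Since $M$ is connected, we can attach an edge path to $K$ and extend $f$ so that the free end $*$ goes to $1$. Call the resulting complex $K^+$. By (SA), each $f_i$ extends over a contractible ordered complex $T_i\supset K^+$ of dimension $k+1$.

\emph{Null-homotopies on a grid.} Use the maximum norm in $\R^{k+1}$ and in the barycentric coordinates of $T_i$. Fix $0<\eta<1/(k+2)$. For a large integer $a$, choose an $\eta/2$-Lipschitz PL map $\gamma\colon\R^k\to|K^+|$ which equals $*$ outside $[1,a-1]^k$ and represents a generator of $\pi_k|K^+|$.

For every $i$ it extends to an $\eta$-Lipschitz map
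\[
\gamma_i\colon\R^k\times[0,\infty)\to|T_i|
\]
equal to $*$ outside a compact set. Indeed, take any PL extension $H_i$ with compact support. For small $\varepsilon$, the map $H_i(\varepsilon x,\varepsilon s)$ is $\eta$-Lipschitz. Precede it by the homotopy $\gamma(\theta(s)x)$, where $\theta$ decreases sufficiently slowly from $1$ to $\varepsilon$.

Let $Q$ be the standard triangulation of the unit cubical grid in $\R^k\times[0,\infty)$. Send each vertex $y$ of $Q$ to a vertex of $T_i$ with the largest barycentric coordinate at $\gamma_i(y)$. On $\R^k\times0$, make the same choices for all $i$. The chosen coordinate is at least $1/(k+2)$, so it stays positive within distance one of $y$. We therefore obtain a simplicial approximation of $\gamma_i$. Send each simplex of $Q$ to the last vertex of its image and compose with $f_i$. This gives a map of simplicial sets
\[
\varphi_i\colon\sd Q\to M_i,
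\]
equal to $1$ outside a finite subcomplex. On $\R^k\times0$ it equals $f_i\circ g$, where $g$ is a map to $K^+$ independent of $i$. The map $g$ equals $*$ outside $(0,a)^k$. Its restriction to $[0,a]^k$ induces a map $\bar g$ of degree $\pm1$ from the torus $\mathbb T=\R^k/(a\Z)^k$ to $K^+$.

\emph{Periodization.} For a simplex $y$ of $\sd Q$ lying in $\R^k\times[0,1]$, put
\[
\Psi_i(y)=\prod_{q\ge0}\ \prod_{z\in(a\Z)^k}\varphi_i\bigl(y+(z,q)\bigr).
\]
Here the integers $q$ are taken in increasing order and the vectors $z$ in lexicographic order. All but finitely many factors are $1$, so $\Psi_i$ is a simplicial map. Translations preserve the lexicographic order, so it descends to $\mathbb T\times[0,1]$. This domain and its triangulation do not depend on $i$. Hence the $\Psi_i$ define one map $\Psi\colon\mathbb T\times[0,1]\to M$. Separating the factors with $q=0$ gives
\begin{equation}\label{swindle}
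\Psi|_{\mathbb T\times0}=(f\circ\bar g)\cdot\Psi|_{\mathbb T\times1}.
\end{equation}

The connected monoid $|M|$ is equivalent to a loop space, so $[\mathbb T,|M|]$ is a group. The two ends of $\Psi$ are homotopic, and \eqref{swindle} shows that $f\circ\bar g$ is null-homotopic. The suspension of $\bar g$ has a homotopy section, because the top cell of a torus splits off after one suspension. Since $|M|$ is a loop space, $f$ is null-homotopic too.
\end{proof}

\section{The monoid of triangulated cylinders.}\label{cyl}

\p{}
Let $W$ be a closed manifold, possibly disconnected, with a triangulation $b$. A $k$-simplex of $M(W,b)$ consists of a PL \emph{length function} $\ell\colon\Delta^k\to[0,\infty)$ and a triangulation over $\Delta^k$ of
\[
\{(t,w,s)\in\Delta^k\times W\times\R:\ 0\le s\le\ell(t)\}.
\]
We require that it contain $\Delta^k\times b$ as a subcomplex both along $s=0$ and along $s=\ell(t)$. Simplicial operators act by pullback. To multiply two simplices, shift the second by the length of the first and take the union. This makes $M(W,b)$ a simplicial monoid, whose unit has length zero.

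For a number $l>0$, let $c_l$ be the vertex $b\times\Delta^1$ of length $l$, and put $c=c_1$. The product of $b$ with the triangle $\{0\le t\le 1,\ 0\le s\le lt\}$ is an edge from $1$ to $c_l$.

\begin{lemma}\label{null}
Every map $f\colon K\to M(W,b)$ of constant positive length is null-homotopic. Every product of monoids of the form $M(W,b)$ is connected.
\end{lemma}

\begin{proof}
Let $l$ be the length. Multiplying on both sides by the edge from $1$ to $c$ gives a homotopy from $f$ to $cfc$. Apply Lemma \ref{conc} to $cfc$ and the constant map $cc_lc$. Here $J$ consists of the two outer copies of $c$, and $Z$ of the two outer ends. We get a homotopy between these maps in $M(W,b)$. Finally, one edge joins $1$ to $cc_lc$.

If $K$ is a point, this construction joins $f$ to $1$ by six edges whose directions do not depend on $W$, $b$ or $f$. For $f=1$ use six degenerate edges. Such paths can be followed in all factors of a product at once.
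\end{proof}

\p{Bounded filling.}
Periodization now makes these null-homotopies uniform.

\begin{prop}\label{fill}
For $K=\sd^m\partial\Delta^j$, $j\ge1$, there is a contractible ordered complex $T\supset K$, depending only on $j$ and $m$, with the following property. For all $W$ and $b$, every map $K\to M(W,b)$ of constant positive length extends over $T$.
\end{prop}

\begin{proof}
List the contractible ordered complexes containing $K$, up to isomorphism, as $T_1,T_2,\dots$. Suppose that for each $i$ some map $f_i\colon K\to M(W_i,b_i)$ of constant positive length does not extend over $T_i$. By Lemmas \ref{period} and \ref{null}, the map $(f_i)$ to the product is null-homotopic. So it extends over some $T_{i_0}$. Its coordinate with index $i_0$ gives a contradiction.
\end{proof}

\section{Scaffolds.}\label{scaf}

\p{}
Let $K$ be a finite simplicial complex. The \emph{dual cone} $D_\sigma$ of a nonempty simplex $\sigma$ is the union of the simplices $\sigma_0\subset\dots\subset\sigma_j$ of $\sd K$ with $\sigma\subset\sigma_0$. Thus $D_\sigma\subset D_\tau$ when $\tau\subset\sigma$.

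Let $E\to|K|$ be a bundle whose fiber $F$ is a closed $n$-manifold, $n\ge1$. A \emph{scaffold of $E$ over $K$} consists of:
\begin{itemize}
\item an $n$-manifold $N$ without boundary and compact subpolyhedra $\Gamma_\sigma\subset N$, $\sigma\in K$, with $\Gamma_\tau\subset\Gamma_\sigma$ for $\tau\subset\sigma$;
\item for each $\sigma$, a germ along $D_\sigma\times\Gamma_\sigma$ of a fiberwise embedding $e_\sigma\colon D_\sigma\times N\to E$, such that $e_\sigma=e_\tau$ near $D_\sigma\times\Gamma_\tau$ for $\tau\subset\sigma$.
\end{itemize}
A \emph{slab} is a manifold $W_0\times I$ with $W_0$ compact, possibly disconnected and with boundary. A scaffold is \emph{good} if, in each fiber over $D_\sigma$, the closed complement of a regular neighborhood of the image of $\Gamma_\sigma$ is a slab.

\p{Slabs lie in cylinders.}\label{slab}
Let $V$ be a slab and let $V^+$ be $V$ with an outer collar attached. Then $\Int V^+$ contains a cylinder $W\times I$, with $W$ \emph{closed}, whose interior contains $V$.

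To see this, write $V=W_0\times[0,1]$ and $V^+=W_2\times[-1,2]$, where $W_0\subset W_1\subset W_2$ are obtained by successively attaching collars. Put $W=\partial(W_1\times[\frac12,\frac32])$. A bicollar of $W$ contains $W_0\times[\frac12-\varepsilon,\frac12+\varepsilon]$ in its interior for small $\varepsilon$. Now apply a homeomorphism of $[-1,2]$ which stretches this short interval onto $[0,1]$.

\p{From a scaffold to a triangulation.}
We can now fill the complement of a good scaffold, one skeleton of the base at a time.

\begin{prop}\label{key}
For every $d$ there is $k(d)$ such that any bundle having a good scaffold over a $d$-dimensional complex $B$ has a classical triangulation over $\sd^{k(d)}B$.
\end{prop}

\begin{proof}
\emph{Choices.} Choose regular neighborhoods $Z^0_\sigma\supset\dots\supset Z^d_\sigma$ of $\Gamma_\sigma$, each in the interior of the previous one. Treating the simplices in order of decreasing dimension, we can arrange that $Z^j_\tau\subset Z^j_\sigma$ for $\tau\subset\sigma$. Take them so small that $e_\sigma$ is defined near $D_\sigma\times Z^0_\sigma$ and agrees with $e_\tau$ on $D_\sigma\times Z^0_\tau$.

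Put $B'=\sd B$. For a simplex $\rho=(\sigma_0\subset\dots\subset\sigma_j)$ of $B'$, write $e_\rho=e_{\sigma_0}$ and $Z^i_\rho=Z^i_{\sigma_0}$. Then $e_\rho$ is defined over $\rho$, and
\begin{equation}\label{faces}
Z^i_{\rho}\subset Z^i_{\rho'}\quad\text{for every face $\rho'$ of $\rho$.}
\end{equation}
By (IE), fix a trivialization $E|_\rho=\rho\times F$ in which $e_\rho$ is constant on $Z^0_\rho$. We use it to regard $Z^0_\rho$ as a subset of $F$.

For $j=\dim\rho\ge1$, use \S\ref{slab} to choose a cylinder with closed cross-section $W_\rho$ such that
\[
F\setminus\Int Z^{j-1}_\rho\ \subset\ W_\rho\times(0,1)\ \subset\ W_\rho\times[-3,4]\ \subset\ F\setminus Z^j_\rho .
\]
The set $A_\rho=W_\rho\times([-3,0]\cup[1,4])$ lies in $(\Int Z^{j-1}_\rho)\setminus Z^j_\rho$, so it is a subpolyhedron of $N$. Fix a triangulation $J$ of $\bigcup_\sigma Z^0_\sigma$ in which all $Z^i_\sigma$ and all $A_\rho$ are subcomplexes.

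\emph{Induction statement.} For $j=0,\dots,d$ we construct a number $m_j$ depending only on $j$ and, for the map $\lambda\colon\sd^{m_j}B'\to B'$, a triangulation of $\lambda^*E$ over the subdivided $j$-skeleton of $B'$. Over every simplex $\rho$ of that skeleton, it will contain the product
\[
\sd^{m_j}\rho\times J|_{Z^j_\rho},
\]
embedded by $\lambda^*e_\rho$. This makes sense because $\lambda$ maps $\rho$ to itself. For $j=0$, take $m_0=0$ and extend $J|_{Z^0_\rho}$ over the fiber at each vertex $\rho$.

\emph{Induction step.} Let $\dim\rho=j\ge1$. Put $m=m_{j-1}$, $K=\sd^m\partial\rho$ and $W=W_\rho$. We already have a triangulation $P$ of $|K|\times F$ over $K$. By \eqref{faces}, it contains $K\times J|_{Z^{j-1}_\rho}$.

First we insert product collars. Choose a triangulation $b$ of $W$. By the remark after Lemma \ref{conc}, there is a triangulation $J'$ of $Z^{j-1}_\rho$ which agrees with $J$ outside $\Int A_\rho$ and equals $b\times\Delta^1$ on both $W\times[-2,-1]$ and $W\times[2,3]$. Lemma \ref{conc}, with $V=A_\rho$, joins $J$ to $J'$ over the path $L$ of \eqref{path}, keeping $Z^j_\rho\cup\partial Z^{j-1}_\rho$ constant. Multiply this concordance by $K$, and use $P\times L$ outside $\Int Z^{j-1}_\rho$. We obtain a triangulation over $K\times L$ which joins $P$ to a triangulation $P'$ containing $K\times J'$.

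The part of $P'$ in $W\times[-1,2]$ is a map $f\colon K\to M(W,b)$ of length $3$. The part in $W\times[-2,3]$ is $cfc$. Extend $f$ over the complex $T$ of Proposition \ref{fill}, and let $\ell$ be the length of the extension. The extended $cfc$ has positive length $\ell+2$. Identify the bundle of intervals $[0,\ell(t)+2]$ over $|T|$ with $|T|\times[-2,3]$ by a fiberwise PL homeomorphism which is a translation over $|K|$. Then $cfc$ triangulates $|T|\times W\times[-2,3]$, with both ends equal to $T\times b$. On the rest of $F$ use $T\times J'$.

We have extended $P$ over the contractible complex $T^+=(K\times L)\cup T$, keeping it constant on $Z^j_\rho$. The pair $(T^+,K)$ depends only on $j$ and $m$. By (SA), there is a map $\sd^{m+r}\rho\to T^+$ extending $\lambda\colon\sd^rK\to K$, with $r$ depending only on $j$ and $m$. Pull back along this map for every $j$-simplex $\rho$, and along $\lambda$ over the $(j-1)$-skeleton. Under the chosen trivializations the results agree over each $\partial\rho$. This completes the step, with $m_j=m+r$.

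\emph{Conclusion.} We get a triangulation of $\lambda^*E$ over $\sd^{m_d+1}B$. Since $\lambda$ is homotopic to the identity, $\lambda^*E\cong E$. One more subdivision makes the triangulation classical, so we may take $k(d)=m_d+2$.
\end{proof}

\section{Graph scaffolds and their Kan property.}\label{graph}

Throughout this section the fiber is $S^n$ with $n\ge4$. A \emph{graph scaffold} over $K$ is a scaffold in which $N$ contains the $1$-skeleton of $K$ and $\Gamma_\sigma$ is the $1$-skeleton of $\sigma$.

\p{Graphs in a sphere.}\label{unknot}
Any two embeddings of a finite graph in $S^n$, $n\ge4$, are ambient isotopic \cite{Gug}. Hence the closed complement of a regular neighborhood of a connected graph is a ball with unknotted tunnels removed. This is the product of an interval and an $(n-1)$-ball with holes. So \emph{every graph scaffold is good}.

We also need the framed form of this unknotting. Let $\Gamma$ be a connected graph in an orientable $n$-manifold $N$. Germs along $\Gamma$ of embeddings $N\to S^n$ are classified up to ambient isotopy by the orientation and spin structure which they induce near $\Gamma$, and all choices occur. Indeed, two germs with the same orientation can be made to agree near a spanning tree by the disc theorem, and then on the other edges by general position. Each of these edges has two framings relative to its ends, since $\pi_1SO(n-1)=\Z/2$. The spin structure on the corresponding cycle distinguishes them.

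\p{Scaffolds over a fine subdivision.}
We first allow the subdivision to depend on the bundle.

\begin{lemma}\label{fine}
Every $S^n$-bundle $E\to|B|$ has a graph scaffold over $\sd^rB$ for some $r$.
\end{lemma}

\begin{proof}
A \emph{post} $v$ is a compact subpolyhedron $C_v\subset|B|$ with a germ at $0$ of a fiberwise embedding $C_v\times\R^n\to E$. A \emph{bar} between posts $u,v$ is a germ along an arc of a fiberwise embedding $(C_u\cap C_v)\times N_{uv}\to E$. Here $N_{uv}$ is an $n$-manifold containing the arc, with fixed charts at its two ends in which the bar restricts to the two posts.

We construct finitely many posts, divided into levels $0,\dots,d$, where $d=\dim B$. Any two posts of different levels with $C_u\cap C_v\ne\emptyset$ will be joined by a bar. We also construct open subsets $U_v$ of $|B|$ with $U_v\subset C_v$. The requirements are:
\begin{itemize}
\item[(i)] for any posts of distinct levels defined at $x$, their bars form an embedded complete graph in the fiber $E_x$;
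\item[(ii)] the sets $U_v$ cover $|B|$, and those of the same level are disjoint.
\end{itemize}

Suppose that the levels below $m$ are constructed, and that their open sets cover the complement of a compact subpolyhedron $Y$ of dimension at most $d-m$. For $x\in Y$, choose a point $q\in E_x$ off the existing posts and bars. Join it to the center of each post defined at $x$ by an arc. By general position, the interiors of these arcs can be taken disjoint from each other and from the existing centers and bars.

Extend $q$ to a post near $x$. For each old post $u$ defined at $x$, (IE) trivializes $E$ over a neighborhood of $x$ in $C_u$ so that both posts are constant. Extend a neighborhood of the chosen arc constantly in this trivialization. This gives a bar.

Restrict the new post to a small polyhedral neighborhood $C_x$ of $x$, meeting only those $C_u$ which contain $x$. Condition (i) persists if $C_x$ is small enough. Indeed, near a vertex the graph is constant in the coordinates of the post, and each bar is an embedding. So the graph is locally embedded, uniformly near $x$, and global injectivity is then an open condition.

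Triangulate $Y$ so that each simplex lies in the interior of some $C_x$. For each simplex of dimension $d-m$, take a copy of the corresponding post and its bars, and give it level $m$. Choose the sets $U_v$ to be disjoint open neighborhoods of the interiors of these simplices. Now replace $Y$ by its $(d-m-1)$-skeleton. After level $d$ we have (i) and (ii).

Choose $r$ so that the closed star of each vertex $a$ of $\sd^rB$ lies in some $U_{v(a)}$. By (ii), the different posts assigned to the vertices of one simplex have different levels. Represent $a$ by a point close to $0$ in the chart of $v(a)$. Represent each edge $aa'$ by an arc close to the bar between $v(a)$ and $v(a')$, or close to $0$ if these posts coincide. Take all points and arcs in general position.

Gluing neighborhoods of the arcs along neighborhoods of their ends gives a manifold $N$ containing the $1$-skeleton of $\sd^rB$. The posts and bars define compatible germs $e_\sigma$. By (i) and compactness they are germs of embeddings, provided the points and arcs were chosen close enough.
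\end{proof}

\p{Filling horns.}
The next argument is modeled on Moore's proof that simplicial groups are Kan complexes. Compare the treatment of levelwise connected simplicial spaces in \cite[Appendix B]{BF}.

\begin{lemma}\label{horn}
Let $K^+=K\cup\sigma$, where $\dim\sigma\ge2$ and $\Lambda=K\cap\sigma$ is the union of the facets of $\sigma$ containing a vertex $v$. Let $E$ be an $S^n$-bundle over $|K^+|$. Then every graph scaffold of $E$ over $K$ extends over $K^+$.
\end{lemma}

\begin{proof}
Trivialize $E$ over $\sigma$. For $v\in\tau\subsetneq\sigma$, the scaffold gives a family of germs along $\Gamma_\tau$ of embeddings in $S^n$. Its parameter space $D_\tau\cap\Lambda$ is connected, so it determines an isotopy class.

\emph{Step 1: one germ realizing these classes.} If $\dim\sigma=2$, embed the missing edge in $N$ in general position, close to the path formed by the other two edges. If $\dim\sigma\ge3$, all edges are already present, and each triangle through $v$ has a neighborhood embedded in $S^n$. The triangles through $v$ form a basis of $H_1(\Gamma_\sigma)$. So in both cases $N$ is orientable near $\Gamma_\sigma$.

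Take the orientation induced at $v$. Take a spin structure which agrees with the given ones on the triangles through $v$ lying in $\Lambda$. By \S\ref{unknot}, these come from a germ $e$ of an embedding along $\Gamma_\sigma$. For $v\in\tau\subsetneq\sigma$, the triangles of $\tau$ through $v$ form a basis of $H_1(\Gamma_\tau)$. Hence the restriction of $e$ to $\Gamma_\tau$ has the required isotopy class.

Use $e$ to regard $\Gamma_\sigma$ as a subset of $S^n$. Let $G$ be the identity component of the simplicial group of PL homeomorphisms of $S^n$. Let $G_X$ be the subgroup fixing a neighborhood of a set $X$ pointwise. For $v\in\tau\subset\sigma$ put
\[
Y_\tau=G/G_{\Gamma_\tau}.
\]
This is a connected Kan complex. By (IE), it is the space of germs along $\Gamma_\tau$ isotopic to $e$. Restriction gives maps $Y_{\tau'}\to Y_\tau$ for $\tau\subset\tau'$.

\emph{Step 2: restriction splits up to homotopy.} Fix a vertex $w\ne v$ of $\sigma$. For $v\in\tau\subset\sigma\setminus w$, choose regular neighborhoods $R_\tau$ of $\Gamma_\tau$ which increase with $\tau$, and put $Y'_\tau=G/G_{R_\tau}$. The restriction $Y'_\tau\to Y_\tau$ is a homotopy equivalence. This follows by shrinking collars, since $R_\tau$ differs from any smaller regular neighborhood by a collar.

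Choose a generic point $w'\in\Int R_v$. Join it to each vertex $u\ne w$ by a generic arc in $\Int R_{\{v,u\}}$. Unknotting of graphs gives a homeomorphism $h\in G$ which fixes $\Gamma_{\sigma\setminus w}$ pointwise and takes the edges at $w$ to these arcs. Then $h(\Gamma_{\tau\cup w})\subset\Int R_\tau$ for all our $\tau$. Therefore $g\mapsto gh$ defines maps
\[
Y'_\tau\longrightarrow Y_{\tau\cup w},
\]
strictly natural in $\tau$. The composite $Y'_\tau\to Y_{\tau\cup w}\to Y_\tau$ is restriction followed by right multiplication by $h$. The latter is an automorphism of $Y_\tau$, because $h$ normalizes $G_{\Gamma_\tau}$. So the composite is a homotopy equivalence.

\emph{Step 3: the space of horns is connected.} For $v\in\alpha\subset\beta\subset\sigma$ put
\[
H(\alpha,\beta)=\holim_{\alpha\subset\tau\subsetneq\beta}Y_\tau .
\]
We show that it is connected by induction on the size of $\beta\setminus\alpha$. For $\alpha=\beta$ it is a point. Otherwise choose $w\in\beta\setminus\alpha$. The usual decomposition of a punctured cube presents $H(\alpha,\beta)$ as the homotopy pullback of
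\[
H(\alpha\cup w,\beta)\longrightarrow H(\alpha,\beta\setminus w)\longleftarrow Y_{\beta\setminus w}.
\]
All three spaces are connected, the first two by induction. By Step 2 the left map has a homotopy section. It is therefore onto on $\pi_1$, and its homotopy fiber is connected. Hence the pullback is connected.

\emph{Step 4: extension.} By the definition of a homotopy limit, $H(v,\sigma)$ is the space of compatible families of maps
\[
D_\tau\cap\Lambda\to Y_\tau,\qquad v\in\tau\subsetneq\sigma .
\]
The given scaffold is one such family, and the constant germ $e$ is another. By Step 3 they are homotopic. Each $D_\tau\cap\sigma$ is the cone on $D_\tau\cap\Lambda$ with apex at the barycenter of $\sigma$. Use the homotopy on a collar of the base of these cones, and use $e$ on the remainder. This defines compatible germs $e_\tau$ for all $\tau\ni v$, including $\tau=\sigma$.

Treat the faces $\tau\not\ni v$ in order of decreasing dimension. The set $D_\tau\cap\sigma$ is a cube. Its facets are $D_{\tau\cup w}\cap\sigma$ and $D_\tau\cap(\sigma\setminus w)$, for $w\in\sigma\setminus\tau$. The germ $e_\tau$ is already prescribed, consistently, on all of them except $D_\tau\cap(\sigma\setminus v)$. Extend it using a PL retraction of the cube onto the union of the prescribed facets.
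\end{proof}

\begin{prop}\label{exist}
For $n\ge4$, every $S^n$-bundle over $|B|$ has a graph scaffold over $B$.
\end{prop}

\begin{proof}
An iterated barycentric subdivision is a sequence of stellar subdivisions. By Lemma \ref{fine}, it suffices to undo one of them. Let $K'$ be obtained from $K$ by placing a new vertex $v$ inside a simplex $\sigma$ of positive dimension, and suppose we have a graph scaffold over $K'$.

Let $K^+$ be $K$ with an abstract cone, of apex $v$, attached over the closed star of $\sigma$. It contains both $K$ and $K'$. Pull the bundle back along the linear map $|K^+|\to|K|$ sending $v$ to its position in $\sigma$. One passes from $K'$ to $K^+$ by adding the pairs $\tau$, $v*\tau$ for $\sigma\subset\tau\in K$, in order of increasing dimension. Each addition fills a horn of dimension at least two. By Lemma \ref{horn} the scaffold extends over $K^+$, and we restrict it to $K$.
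\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{walls}.}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} gives a graph scaffold over $B$. It is good by \S\ref{unknot}, so Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
In each case we choose, over every $D_v$, a bicollared hypersurface subbundle $H_v$, so that $H_u$ and $H_v$ are disjoint for $u\ne v$. Since $D_v$ is a cone, we can trivialize $H_v$ as $D_v\times W_v$. The bicollars then give a scaffold with
\[
N=\bigsqcup_vW_v\times\R,\qquad \Gamma_\sigma=\bigsqcup_{v\in\sigma}W_v\times0 .
\]
By Proposition \ref{key}, it is enough that the hypersurfaces cut the fibers into slabs.

(a) Take the section to be PL and order the vertices of $B$. Over each $D_v$ choose a ball subbundle around the section, lying in the interiors of the earlier ones wherever both are defined. Let $H_v$ be its fiberwise boundary. These spheres cut each fiber into two balls and several copies of $S^{n-1}\times I$.

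(b) Choose PL structures on the disc bundles $D(\xi_i)$, with boundary bundles $S(\xi_i)$. Put $H=S(\xi_1)\times_BS(\xi_2)$. The sphere bundle of the sum is
\[
\bigl(D(\xi_1)\times_BS(\xi_2)\bigr)\ \cup\ \bigl(H\times[0,1]\bigr)\ \cup\ \bigl(S(\xi_1)\times_BD(\xi_2)\bigr).
\]
Take $H_v=H|_{D_v}\times t_v$ for distinct $t_v\in(0,1)$. Every resulting piece of a fiber has a disc of positive dimension as a factor, so it is a slab.

(c) Take $H_v=E|_{D_v}\times t_v$ for distinct $t_v\in S^1$. The pieces are products of the fiber of $E$ with intervals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unb}]
On the maximal torus, $\alpha$ restricts to a nonzero polynomial of degree $d/2$ in $r=\lfloor(n+1)/2\rfloor$ first Chern classes. Choose a monomial $x_1^{a_1}\cdots x_r^{a_r}$ with nonzero coefficient, and put $X=\prod_i\mathbb{CP}^{a_i}$. Let $\xi_t$ be the sum of the line bundles $\mathcal O(t)$ pulled back from the $r$ factors, with a trivial real line added if $n$ is even. Then $\langle\alpha(\xi_t),[X]\rangle$ is a fixed nonzero multiple of $t^{d/2}$.

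Since $n\ge2$, each $\xi_t$ has at least two summands. By Theorem \ref{walls}(b), all their sphere bundles are classically triangulated over one triangulation of $X$. A bounded local formula would bound their characteristic numbers.
\end{proof}

\section{Sphere bundles over the boundary of a simplex.}\label{simplex}

\p{}
Let $P\to B$ be a classical triangulation of an $S^n$-bundle. In this section topological local triviality is enough. Let $F_\sigma$ be the fiber over the barycenter of $\sigma$. It is a cell complex with one cell $\prod_{w\in\sigma}c_w$ for each simplex $c$ of $P$ with image $\sigma$. Here $c_w$ is the face of $c$ over $w$. For $\tau\subset\sigma$, forgetting factors gives a projection $F_\sigma\to F_\tau$.

Let $c$ be a simplex with image $\tau\subset\sigma$. Write $U_\sigma(c)$ for the intersection of its open star with $F_\sigma$. Write $F_\sigma(c)$ for the preimage in $F_\sigma$ of an interior point of the cell of $F_\tau$ given by $c$. The following fact is well known; compare \cite{Hat}.

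\begin{lemma}\label{contr}
The sets $U_\sigma(c)$ and $F_\sigma(c)$ are contractible.
\end{lemma}

\begin{proof}
Moving the $\tau$-coordinates linearly retracts the first set onto the second. The part $O$ of the open star of $c$ lying over $\Int\sigma$ is homeomorphic to $U_\sigma(c)\times\Int\sigma$. Shrinking $O$ towards an interior point $y$ of $c$ deforms it, within itself, into an arbitrarily small neighborhood of $y$. By local triviality, $y$ has arbitrarily small neighborhoods whose parts over $\Int\sigma$ are contractible. Thus $O$ is nonempty and its identity map is null-homotopic.
\end{proof}

\p{Proof of Theorem \ref{rigid}.}
Fix a vertex $v$ of $B=\partial\Delta^{d+1}$, and let $\sigma$ be the opposite facet. Call a family of simplices $c_w\subset F_w$, $w\in\sigma$, \emph{hollow} if every proper subfamily spans a simplex of $P$ but the whole family does not.

\emph{A hollow family consists of vertices.} By Lemma \ref{contr} and the nerve theorem, the union of the sets $U_\sigma(c_w)$ is homotopy equivalent to $S^{d-1}$. It is open in $F_\sigma\cong S^n$, and $d-1\ge n$, so it is all of $F_\sigma$. Suppose that $\dim c_w>0$. Then $U_\sigma(c_w)$ contains no vertex of $F_\sigma$, so the other sets cover all the vertices. Whenever one of these sets contains a vertex, it contains every open cell incident to that vertex. So the other sets cover $F_\sigma$. But their nerve is a simplex, which is a contradiction.

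Let $c$ be an $n$-simplex of $F_v$. For $\tau\subsetneq\sigma$, the complex $F_{\tau\cup v}(c)$ is contractible and zero-dimensional, hence a point. So there are unique vertices $a_w(c)\in F_w$, $w\in\sigma$, such that $c$ and $\{a_w(c):w\in\tau\}$ span a simplex for every $\tau\subsetneq\sigma$. If all the $a_w(c)$ span a simplex, then together with a vertex of $c$ they give a simplicial section. Suppose, for a contradiction, that the family $(a_w(c))$ is hollow for every $c$.

Let $c,c'$ be $n$-simplices of $F_v$ with a common $(n-1)$-face $f$. For $\tau\subsetneq\sigma$, the complex $I_\tau=F_{\tau\cup v}(f)$ is a tree. Every $(n-1)$-cell of the manifold $F_{\tau\cup v}$ lies in exactly two $n$-cells. It follows that $I_\tau$ is a path, possibly a single point, from $(a_w(c))_{w\in\tau}$ to $(a_w(c'))_{w\in\tau}$.

By Lemma \ref{contr}, the projections between these paths have contractible point preimages. Hence the edges of $I_\tau$ correspond bijectively to the edges of all the paths $I_w$, $w\in\tau$, and their linear orders agree for different $\tau$. Since $d\ge3$, any three edges occur in one $I_\tau$. So these orders combine into a linear order on the edges of all the $I_w$.

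Suppose there is an edge. The first edge in this order lies in some $I_w$ and starts at $a_w(c)$. Together with the vertices $a_u(c)$, $u\in\tau\setminus w$, it forms the first edge of $I_\tau$ whenever $w\in\tau\subsetneq\sigma$. Replacing $a_w(c)$ by this edge therefore gives a hollow family containing an edge. We have seen that this is impossible.

Thus every $I_w$ is a point and $a_w(c)=a_w(c')$. Any two $n$-simplices of $F_v$ are joined by a chain of adjacent ones, so $a_w=a_w(c)$ does not depend on $c$. The $n$-sphere $F_{\{v,w\}}$ then contains the $n$-sphere $F_v\times a_w$, and so equals it. Its projection to $F_w$ is constant, whereas Lemma \ref{contr} shows that this projection is onto. This contradiction proves that a simplicial section exists. The Hopf bundles have no sections, which gives the last assertion. \qed

\p{}
Two questions remain. Our proof gives no explicit value of $k(d)$, and we do not know whether it can be chosen independent of $d$. We also do not know whether Theorem \ref{main} holds for all bundles with fiber $S^2$ or $S^3$. In these dimensions we have only the cases in Theorem \ref{walls}, because Lemma \ref{horn} relies on unknotting of graphs.

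\end{document}
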